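\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Hmsc}{\mathscr{H}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\artanh}{artanh}

\title{Exact Rate--Distortion Tradeoffs for the CEO Problem with Byzantine Sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decoder must estimate a hidden source from compressed noisy observations, and an unknown set of the sensors that supply them are traitors. Two forms of this problem are studied. In the first, the source is Gaussian, the decoder polls the sensors adaptively, and the traitors know the source and every observation. For one traitor among three or more identical sensors, the distortion--rate function is found in closed form at every rate: the traitor multiplies the variance that the decoder can explain by a constant that does not depend on the rate. The same formula holds when up to one seventh of the sensors are traitors, if they cannot see each other's exchanges with the decoder or those of the honest sensors. The converse uses an attack that preserves the joint law of the reports. The coding scheme limits each traitor through a random choice of codebook and audits it against raw samples from the other sensors. The second form is fixed-rate coding, with general sources and distortion measures. Under an identifiability condition, colluding traitors that know the source but not the noise at the honest sensors cost exactly as much as sensors that crash. This gives the Gaussian distortion--rate function for any minority of such traitors. When the goal is to reconstruct the honest observations, the equivalence holds even against traitors with perfect information.
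\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{e} study the CEO problem \cite{BZV} when some of the sensors work against the decoder. There are $m$ sensors, and sensor $i$ sees a noisy version $Y_i$ of a memoryless source $X$. The decoder wants to estimate $X$ from rate-limited messages. Up to $t$ sensors are \emph{traitors}, which may send anything. The others are \emph{honest}, and the decoder is not told which are which.

Kosut and Tong \cite{KT08} introduced distributed source coding with traitors and studied lossless recovery of the honest observations. They pointed out that such recovery is seldom the final goal: the decoder is left with a mixture of true and false data, from which it must still draw a conclusion. They therefore proposed treating compression and estimation together, as in the CEO problem. They also asked about multiterminal rate distortion.

Without traitors, the quadratic Gaussian case is solved \cite{Oohama98,Oohama05,PTR}. If the source has variance $s$, the least mean squared error at sum rate $R$ is $s-G_m(R)$, where the \emph{explained variance} $G_m(R)$ is given in \eqref{eq:G} below. We determine what becomes of this formula under attack.

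\subsection{Related Work}

The closest work is that of Kosut and Tong on the fixed-rate Byzantine CEO problem. They treat discrete sources in \cite{KT08b,KT08c}. For the quadratic Gaussian problem, \cite{KT09} gives an inner bound of Berger--Tung type and an outer bound of Singleton type. These bounds do not meet; in the limit of many sensors and high rate they determine the distortion within a factor of 4. Ahmed and Wagner \cite{AW} treat encoders that all see the source without noise. Anilkumar \emph{et al.} \cite{ASNP} characterize the functions that can be computed robustly when rate is unlimited; see also the survey \cite{CDS}. Coding for sensors that merely crash is studied in \cite{IPRP,PTR,CB}.

Several of our ingredients have earlier sources. The polling model and the use of rounds are from \cite{KT08}. Discarding a pair of parties in conflict is the player elimination of \cite{HMP}, and comparing joint statistics to expose a traitor is the principle of polytope codes \cite{KTT}. Our attack is related to the sign-reversed innovation attack on remote state estimation \cite{GSJS}. Selecting from a short list by a random hash is standard in adversarial coding \cite{Langberg}, and our audit uses the inner product estimator of \cite{CHW}.

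\subsection{Fixed-Rate Versus Variable-Rate Coding}

In a fixed-rate code each sensor sends one message, and all are sent at once. In a variable-rate code the decoder sends short queries, each of which tells one sensor what function of its data to return. A query may depend on earlier replies, so the decoder can stop spending rate on sensors it suspects. The queries have vanishing rate. Without traitors, they do not improve the Gaussian sum rate.

\subsection{Traitor Capabilities}

Traitors always know the code and may agree on a joint randomized plan. They have \emph{perfect information} if they know the whole source sequence and all observations. They have \emph{source information} if they know the source sequence and their own observations only.

For variable-rate codes it also matters what they learn during the session. \emph{Unrestricted} traitors hear every query and reply. \emph{Isolated} traitors hear only the queries addressed to them individually. Isolated traitors can still coordinate all their data through their common knowledge of the sources.

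\subsection{Main Results}

Theorem~\ref{thm:var} concerns variable-rate coding, Gaussian observations with unit noise variance, and perfect information. Let $\rho=\sqrt{ms/(1+ms)}$ be the correlation coefficient between $X$ and $\sum_iY_i$, and let $\beta=t/m$. The distortion--rate function is
\begin{equation}
s-\frac{1}{\rho^2}\left[\frac{\rho-\sqrt\beta}{1-\rho\sqrt\beta}\right]_+^2G_m(R).\label{eq:main}
\end{equation}
This holds at every rate for one unrestricted traitor when $m\ge3$, and for $t$ isolated traitors when $m\ge7t$. It is a lower bound in all cases. For several unrestricted traitors with $m\ge 7t$ we do not obtain equality at finite rates, but the gap between our bounds decays exponentially in $R$.

Theorem~\ref{thm:fixed} concerns fixed-rate coding for general sources. It gives two settings in which the entire rate--distortion region is the same as if the traitors had crashed and the decoder knew who they were. In particular, against any $t<m/2$ colluding traitors with source information, the Gaussian distortion--rate function is
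\begin{equation}
s-G_{m-t}\Big(\frac{m-t}{m}R\Big).\label{eq:mainfixed}
\end{equation}

\subsection{Randomization}

Both schemes check compressed descriptions against raw observations at a few random positions, which the traitors cannot predict. The variable-rate scheme has a second use for randomness. The decoder assigns each sensor one of several codebooks at random. However a sensor chooses its codewords, their average over the codebooks has essentially no more power than a true observation. A traitor therefore gains nothing from controlling its own quantization noise.

Section~\ref{sec:example} works through an example. Section~\ref{sec:model} states the variable-rate result, Section~\ref{sec:properties} examines the formula, and Section~\ref{sec:proof} proves it. Sections~\ref{sec:fixed} and~\ref{sec:prooffixed} state and prove the fixed-rate result, and Section~\ref{sec:conclusion} lists what remains open.

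\section{Three Sensor Example}\label{sec:example}

\subsection{Potential Traitor Techniques}

Let $m=3$, $t=1$, and $Y_i=X+Z_i$, where $X,Z_1,Z_2,Z_3$ are independent standard Gaussians. At unlimited rate, three reliable sensors give error $1/4$, two give $1/3$, and one gives $1/2$.

Suppose sensor 3 is a traitor with perfect information, and that it runs its encoder on
\[Y_3'=Z_1+Z_2.\]
This has variance 2, and covariance 1 with each of $Y_1$ and $Y_2$. The three inputs thus have exactly the honest joint law, and no test can reveal the attack. Yet the source is now
\[X=\tfrac12(Y_1+Y_2-Y_3').\]
If the traitor is chosen uniformly, the conditional mean of $X$ is $1/6$ times the sum of the inputs. Without a traitor it would be $1/4$ times that sum. Every conditional mean that the decoder can form is therefore multiplied by $2/3$, and the error is at least $1-\frac49G_3(R)$. Even at unlimited rate this is $2/3$, which is worse than the error of a single reliable sensor.

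\subsection{Variable-Rate Coding Scheme}

The decoder collects quantized observations $U_1,U_2,U_3$ by binning. It checks that each $U_i$ has the expected correlation with every other $U_j$, and with random samples of every other $Y_j$.

If a check fails, one of the two sensors involved is the traitor. The decoder uses only the third sensor from then on, and it turns out that $G_1(R)\ge\frac49G_3(R)$.

If all checks pass, suppose again that sensor 3 is the traitor, and let $\mu=(Y_1+Y_2)/3$. Averaged over the choice of codebook, $U_3$ has power at most 2. The checks force it to equal $\mu$, of power $2/3$, plus a vector orthogonal to $\mu$. Since $X-\mu$ has power $1/3$, the correlation of $U_3$ with $X$ is at least $\frac23-\sqrt{\frac43\cdot\frac13}=0$. The attack above achieves exactly this value, and a linear estimate meets the lower bound.

\subsection{Fixed-Rate Coding Scheme}

Now give the traitor only source information. Take a code from which any two messages yield a good estimate, so that the decoder has three candidates. The traitor does not know $Z_1$, so its message can correlate with $Y_1$ only through $X$. Samples of $Y_1$ therefore reveal the true error of both candidates that use sensor 1. Each candidate receives a score from each of its two sensors, and at least one of these scores is accurate. The decoder picks the candidate whose worse score is smallest. It then does as well as the honest pair, and its error at unlimited rate is $1/3$.

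\section{Variable-Rate Model and Result}\label{sec:model}

\subsection{Notation}

Let $X\sim N(0,s)$ and $Y_i=X+Z_i$, where $Z_i\sim N(0,1)$ and $X,Z_1,\ldots,Z_m$ are independent. These variables are i.i.d.\ over time, and we use the same letters for blocks of $n$ samples. For such blocks,
\[\ip{x}{y}\triangleq\frac1n\sum_{l=1}^nx_ly_l,\qquad\|x\|^2\triangleq\ip{x}{x}.\]
Logarithms are natural, and $[x]_+=\max\{x,0\}$.

Fix $R>0$. For $k\ge1$, let $q_k$ be the unique positive solution of
\begin{equation}
R=\frac12\log\Big(1+\frac{ks}{1+q_k}\Big)+\frac k2\log\Big(1+\frac1{q_k}\Big),\label{eq:q}
\end{equation}
and put
\begin{equation}
G_k(R)\triangleq\frac{ks^2}{1+ks+q_k}.\label{eq:G}
\end{equation}
For $0\le\tau<k$, define
\[\rho_k\triangleq\sqrt{\frac{ks}{1+ks}},\qquad
\Phi(k,\tau)\triangleq\frac{\rho_k-\sqrt{\tau/k}}{1-\rho_k\sqrt{\tau/k}},\]
and $c(k,\tau)\triangleq\Phi(k,\tau)/\rho_k$. Note that $c(k,\tau)\le1$.

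\subsection{Communication Protocol}

A session is a finite sequence of transactions. In each, the decoder chooses a sensor and a query, using the earlier replies and its own randomness. The query fixes the finite alphabet of the reply. An honest sensor computes its reply from its observations, the queries it has received, and its private randomness. At the end the decoder outputs an estimate $\hat X$. This is the protocol of \cite{KT08}, with the decoder allowed to randomize.

The traitors have perfect information and share a random variable that is independent of everything else. The reply of an unrestricted traitor may depend on these and on all queries and replies so far. The reply of an isolated traitor may depend on these and on the queries that it has itself received.

\subsection{Variable-Rate Problem Statement and Main Result}

Call $D$ \emph{achievable} at sum rate $R$ if for every $\alpha>0$ there is a code with two properties. In every session, the replies total at most $R+\alpha$ nats per source sample and the queries at most $\alpha$. For every set of at most $t$ traitors and every strategy, $\E\|X-\hat X\|^2\le D+\alpha$.

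Let $D^*(R)$ and $D^*_{\rm iso}(R)$ be the least achievable distortions against unrestricted and isolated traitors. Let
\[D_t(R)\triangleq s-[c(m,t)]_+^2\,G_m(R),\]
which is the expression \eqref{eq:main}.

\begin{theorem}\label{thm:var}
Let $s>0$, $R>0$, and $1\le t<m$.
\begin{enumerate}
\item $D^*(R)\ge D^*_{\rm iso}(R)\ge D_t(R)$.
\item If $t=1$ and $m\ge3$, then $D^*(R)=D_t(R)$.
\item If $m\ge7t$, then $D^*_{\rm iso}(R)=D_t(R)$, and
\begin{equation}
D^*(R)\le D_t(R)+\frac{q_m}{m-2t}.\label{eq:gap}
\end{equation}
\end{enumerate}
\end{theorem}
The proof is in Section~\ref{sec:proof}.

\section{Properties of the Distortion--Rate Function}\label{sec:properties}

By \eqref{eq:q}, $q_m=O(e^{-2R/m})$ as $R\to\infty$. So in the ranges covered by parts 2 and 3, even for unrestricted traitors,
\[\lim_{R\to\infty}D^*(R)=s\big(1-[\Phi(m,t)]_+^2\big).\]
When $\Phi(m,t)>0$, this is the traitor-free error $s/(1+ms)$ multiplied by $(1-\beta)/(1-\rho\sqrt\beta)^2$. In a large network one traitor thus raises the error by a fraction of about $2/\sqrt m$, whereas one crash raises it by about $1/m$.

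In the same ranges, $D^*(R)=s$ for all $R$ if and only if
\[s\le\frac{t}{m(m-t)}.\]
At or below this signal-to-noise ratio the traitors make the whole network useless. This is a counterpart for estimation of the blinding threshold in distributed detection \cite{MMT}.

The coding scheme responds to a conflict by discarding two sensors, at least one of them a traitor. The next lemma shows that this never hurts.

\begin{lemma}\label{lem:discard}
Suppose that $m\ge7t$, or that $t=1$ and $m\ge3$. For $r=0,\ldots,t$, with $k=m-2r$ and $\tau=t-r$,
\[[c(k,\tau)]_+^2G_k(R)\ge[c(m,t)]_+^2G_m(R).\]
\end{lemma}
\begin{IEEEproof}
The left side is $s[\Phi(k,\tau)]_+^2x_k$, where $x_k=(1+ks)/(1+ks+q_k)$. Equation \eqref{eq:q} says that $x=x_k$ solves
\[2R=\log\frac1{1-x}+(k-1)\log\Big(1+\frac{x}{(1-x)(1+ks)}\Big).\]
The right side increases with $x$. It also increases with $k$, since both $(k-1)/(1+ks)$ and $(1+ks)\log(1+y/(1+ks))$ do so for any $y>0$. Hence $x_k\ge x_m$.

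It remains to show $\Phi(k,\tau)\ge\Phi(m,t)$. With $u=\sqrt{\tau/k}$,
\[\artanh\Phi(k,\tau)=\artanh\rho_k-\artanh u.\]
The derivative of $\artanh\rho_k$ in $k$ is $\rho_k/(2k)\le1/(2k)$. Treating $r\in[0,t)$ as real, we obtain
\[\frac{d}{dr}\artanh\Phi(k,\tau)\ge\frac1k\Big(\frac{1-2u^2}{2u(1-u^2)}-1\Big).\]
If $m\ge7t$, then $u^2\le1/7$ throughout. Thus $(1-2u^2)/(1-u^2)\ge5/6>2u$, and the derivative is positive.

If $t=1$ and $m\ge3$, then $m-2\ge\sqrt m-1$, so
\begin{align*}
\artanh\rho_m-\artanh\rho_{m-2}&\le\frac12\log\frac m{m-2}\\
&\le\frac12\log\frac{\sqrt m+1}{\sqrt m-1}.
\end{align*}
The last expression is $\artanh(1/\sqrt m)$, as required.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:var}}\label{sec:proof}

\subsection{Converse}

Let $\Lambda=m+1/s$, and let $M$ consist of the decoder's randomness and all replies. We first need the ordinary CEO converse for interactive codes. This is known \cite{PRT}. We include a short proof by the method of \cite{WCW}.

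\begin{lemma}\label{lem:ceo}
If all sensors are honest and their replies total at most $nR$ nats, then $\E\|\E[X|M]\|^2\le G_m(R)$.
\end{lemma}
\begin{IEEEproof}
Put $d=\E\|X-\E[X|M]\|^2$ and $\gamma_i=\E\|Y_i-\E[Y_i|X,M]\|^2$. Given the decoder's randomness, the probability of a sequence of replies is a product of functions of the individual $Y_i$. So the $Y_i$ are independent given $(X,M)$. Writing $Y=(Y_1,\ldots,Y_m)$,
\begin{align*}
nR\ge I(Y;M)&=I(X;M)+\sum_iI(Y_i;M|X)\\
&\ge\frac n2\log\frac sd-\frac n2\sum_i\log\gamma_i.
\end{align*}
Let $W=\E[X|Y]=\sum_iY_i/\Lambda$. The error $X-W$ has power $1/\Lambda$ and is independent of $(Y,M)$, so $W-\E[W|M]$ has power $d-1/\Lambda$. Estimating the latter linearly from $X-\E[W|M]$ gives
\[\frac1{\Lambda^2}\sum_i\gamma_i=\E\|W-\E[W|X,M]\|^2\le\frac{d-1/\Lambda}{\Lambda d}.\]
Thus $\sum_i\gamma_i\le\Lambda-1/d$, and by concavity of the logarithm,
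\[R\ge\frac12\log\frac sd+\frac m2\log\frac{m}{\Lambda-1/d}.\]
The right side decreases in $d$. By \eqref{eq:q} it equals $R$ when $1/d=1/s+m/(1+q_m)$, that is, when $d=s-G_m(R)$. Hence $s-d\le G_m(R)$.
\end{IEEEproof}

Let $\Tcal$ be a set of $t$ traitors and $\Hcal$ its complement. Put
\[P=\frac1{\Lambda-t},\qquad\mu=P\sum_{j\in\Hcal}Y_j,\qquad z=\sqrt{t/\Lambda},\]
and let $\bar Y_\Tcal$ be the average of the traitors' observations. Then $\mu=\E[X|Y_\Hcal]$. Each of $X-\mu$ and $\bar Y_\Tcal-\mu$ is independent of $Y_\Hcal$, and their variances are $P$ and $P+1/t=P/z^2$. The deviations $(Y_i-\bar Y_\Tcal)_{i\in\Tcal}$ are independent of $(X,Y_\Hcal,\bar Y_\Tcal)$.

Let each traitor $i$ follow the protocol with the false input
\[Y_i'=(Y_i-\bar Y_\Tcal)+\mu-\frac{X-\mu}{z},\]
and put $Y_j'=Y_j$ for $j\in\Hcal$. Isolated traitors can do this. By the facts just listed, $Y'$ has the same law as $Y$. Solving for the source gives
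\[X=(1+z)P\sum_{j\in\Hcal}Y'_j-\frac zt\sum_{i\in\Tcal}Y_i'.\]
Since $z=\rho\sqrt\beta$ and $(m-t)P=(\rho^2-z^2)/(1-z^2)$, the coefficients on the right sum to
\[\frac{\rho^2-z}{1-z}=\rho^2c(m,t).\]

Now choose $\Tcal$ uniformly among the sets of size $t$. It is independent of $Y'$, so by symmetry
\[\E[X|Y']=\frac{\rho^2c(m,t)}m\sum_iY_i'=c(m,t)\cdot\frac1\Lambda\sum_iY_i'.\]
Without an attack the same identity holds with 1 in place of $c(m,t)$. If $c(m,t)<0$, attacking with a suitable probability therefore makes the coefficient zero. In either case we obtain the coefficient $[c(m,t)]_+$.

The pair $(Y',M)$ has the same law as in an honest session, and $X\to Y'\to M$ is a Markov chain. So $\E[X|M]$ is $[c(m,t)]_+$ times the function of $M$ that it would be in an honest session. By Lemma~\ref{lem:ceo}, the distortion averaged over the choice of attack is at least $s-[c(m,t)]_+^2G_m(R+\alpha)$. Some attack does at least as well as the average. Letting $\alpha\to0$ proves part 1.

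\subsection{Achievability Preliminaries}

The scheme has $N$ rounds, each on a new block of $n$ samples. Its state is the number $r\le t$ of pairs discarded so far. In state $r$ we write
\[k=m-2r,\quad\tau=t-r,\quad q=q_k,\quad v=s+1+q,\]
and number the active sensors $1,\ldots,k$. We choose $\eps\in(0,1/2)$ first, then $\delta\in(0,\eps)$ and $N$, and finally let $n\to\infty$. Constants in terms such as $O(\eps)$ and $O(\delta)$ depend only on $m$, $s$, and $R$.

Define
\[v_i=v-\frac{(i-1)s^2}{v+(i-2)s},\qquad i=1,\ldots,k.\]
These are the successive conditional variances of $k$ Gaussians with variance $v$ and pairwise covariance $s$. Their product is the determinant $(1+q)^{k-1}(1+q+ks)$, so
\begin{equation}
\sum_{i=1}^k\frac12\log\frac{v_i}q=R.\label{eq:sum}
\end{equation}

For each state and each position $i$ there are $K$ codebooks. Each has $\lceil(v/q)^{n/2}e^{n\eps}\rceil$ codewords on the sphere $\|u\|^2=v$, divided among $\lceil(v_i/q)^{n/2}e^{3n\eps}\rceil$ bins. Given a codebook, an honest sensor takes $U_i$ to be the first codeword whose cosine with $Y_i$ is at least $\sqrt{(s+1)/v}$, or the first codeword if there is none.

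Call two vectors \emph{compatible} if their inner product is within $\delta$ of $s$. Call a block \emph{typical} if both of the following hold.
\begin{itemize}
\item All inner products among $X,Y_1,\ldots,Y_m$, including squared norms, are within $\delta$ of their means.
\item For every state, assignment of sensors to positions, and choice of codebooks, each honestly computed $U_i$ is compatible with $X$, and with $Y_j$ and $U_j$ for all active $j\ne i$.
\end{itemize}

\begin{lemma}\label{lem:codebooks}
Given $\eps$, and $\delta$ small enough, there are constants $K$ and $L$ such that for large $n$ there exist codebooks with these properties.
\begin{enumerate}
\item[(a)] A block is typical with probability $1-o(1)$.
\item[(b)] For any pairwise compatible codewords $u_1,\ldots,u_{i-1}$ of positions $1,\ldots,i-1$, each bin of position $i$ has at most $L$ codewords compatible with all of them.
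\item[(c)] If one codeword is selected from each of the $K$ codebooks of a position, their average has squared norm at most $s+1+O(\eps)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Choose all codewords and bin assignments uniformly and independently. The cosine between a random codeword and a fixed direction has density $a_n(1-x^2)^{(n-3)/2}$, where $a_n$ is of order $\sqrt n$. It therefore exceeds $\theta\in(0,1)$ with probability $(1-\theta^2)^{n/2}e^{o(n)}$.

(a) Since $1-(s+1)/v=q/v$, the encoder finds a codeword with probability $1-o(1)$. Given $Y_i$ and success, that codeword is uniform on a cap. Its cosine with $Y_i$ converges in probability to the threshold, and its component orthogonal to $Y_i$ has a uniform direction. So $U_i=(1+o(1))Y_i+Q_i$, where the $Q_i$ have bounded norm and are independent given the sources. The inner products of $Q_i$ with $X$, with each $Y_j$, and with $Q_j$ for $j\ne i$ tend to zero in probability. There are boundedly many conditions, so (a) holds on average over codebooks. By Markov's inequality it holds for a fraction $1-o(1)$ of them.

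(b) Condition on the codebooks of earlier positions. If $i\ge2$ and $u$ is compatible with $u_1,\ldots,u_{i-1}$, its cosine with their sum is positive and has square at least
\[\frac{(i-1)(s-\delta)^2}{v\,(v+(i-2)(s+\delta))}=1-\frac{v_i}v-O(\delta).\]
For small $\delta$, this has probability at most $(v_i/v)^{n/2}e^{n\eps}$. The same bound is trivial for $i=1$. The expected number of compatible codewords in a given bin is thus at most $2e^{-n\eps}$, and the probability of $L$ or more is at most $(2e^{-n\eps})^L$. There are only exponentially many bins and tuples, so a large constant $L$ suffices.

(c) Define $\theta>0$ by $1-\theta^2=(q/v)e^{-4\eps}$. Fix a direction. By concavity of $\log(1-x^2)$, the probability that $K$ independent cosines with it have average at least $\theta$ is at most $(1-\theta^2)^{nK/2}e^{o(n)}$. A union bound over selections gives $e^{-nK\eps+o(n)}$. Take an $\eps$-net of at most $(3/\eps)^n$ directions, and $K>\eps^{-1}\log(3/\eps)$. With probability $1-o(1)$, every average then has squared norm at most
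\[\frac{v\theta^2}{(1-\eps)^2}=\frac{v-qe^{-4\eps}}{(1-\eps)^2}=s+1+O(\eps).\]
\end{IEEEproof}

We also use fingerprints. Fix a field with between $n^4$ and $2n^4$ elements, and regard the binary digits of a codeword's index as the coefficients of a polynomial. A \emph{key} is a uniform field element, and the \emph{fingerprint} is the value of the polynomial at the key. The degree is at most linear in $n$, so two distinct indices collide with probability $O(n^{-3})$.

\subsection{Coding Scheme Procedure}

The session starts in state $r=0$. A round has five steps.

\emph{1) Description:} The decoder assigns each active sensor one of its $K$ codebooks, uniformly and independently. Sensor $i$ returns the bin of $U_i$.

\emph{2) Fingerprints:} For $i=1,\ldots,k$ in turn, the decoder sends sensor $i$ a fresh key and receives the fingerprint of $U_i$.

\emph{3) Decoding:} For $i=1,\ldots,k$ in turn, let $\Lcal_i$ be the list of codewords in the reported bin that are compatible with $\hat U_1,\ldots,\hat U_{i-1}$. If exactly one of them has the reported fingerprint, call it $\hat U_i$.

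Otherwise the decoder asks sensor $i$ for the full index of $U_i$. If that codeword is incompatible with some $\hat U_j$, $j<i$, the decoder \emph{accuses} one such pair $\{i,j\}$. If not, it accuses $i$ together with any other active sensor. After an accusation it goes to step 5.

\emph{4) Audit:} For each ordered pair $i\ne j$, the decoder draws $\lceil\sqrt n\rceil$ independent coordinates, taking $l$ with probability $\hat U_{i,l}^2/(nv)$. For each of them sensor $j$ returns $\tilde Y_{j,l}$, its sample clipped to $[-n,n]$ and rounded to a multiple of $1/n$. The decoder averages the numbers $v\tilde Y_{j,l}/\hat U_{i,l}$. If some average differs from $s$ by more than $2\delta$, it accuses one such pair $\{i,j\}$.

\emph{5) Round Conclusion:} If there was no accusation, the round \emph{passes}, and the decoder outputs
\begin{equation}
\hat X=\kappa\sum_{i=1}^k\hat U_i,\qquad\kappa=\frac{[c(k,\tau)]_+\,s}{1+ks+q}.\label{eq:estimate}
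\end{equation}
Otherwise it outputs zero for this block, discards the accused pair, and increases $r$ by one. In state $r=t$, any failure in step 3 or 4 instead ends the session, and all remaining outputs are zero.

\subsection{Error Probability}

Let $\Gcal$ be the event that the following hold throughout the session.
\begin{itemize}
\item Every block is typical.
\item For honest $i$, no member of $\Lcal_i$ other than $U_i$ has the fingerprint of $U_i$.
\item For honest $j$, the audit average for $(i,j)$ is within $\delta$ of $\ip{\hat U_i}{Y_j}$.
\end{itemize}
The list $\Lcal_i$ has at most $L$ members and is determined before the key of sensor $i$ is drawn. So the second condition fails with probability $o(1)$. In a typical block there is no clipping for large $n$. Given $\hat U_i$, each audit term from an honest $j$ has mean $\ip{\hat U_i}{\tilde Y_j}=\ip{\hat U_i}{Y_j}+o(1)$ and second moment at most $v\|\tilde Y_j\|^2$. Chebyshev's inequality handles the third condition. Hence $\Pr(\Gcal)=1-o(1)$, uniformly over all strategies.

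On $\Gcal$, every accused pair contains a traitor. To see this, note first that if $\hat U_i$ is decoded for an honest $i$, it equals $U_i$. Two honest sensors therefore pass their audits. Suppose instead that decoding fails at an honest $i$. Then $U_i\notin\Lcal_i$, since otherwise it would be the unique match. So $U_i$ is incompatible with some earlier $\hat U_j$, and by typicality every such $j$ is a traitor.

It follows that on $\Gcal$ there are at most $\tau$ active traitors in every round, and at most $t$ rounds fail to pass.

\subsection{Code Rate}

By \eqref{eq:sum}, the bins cost at most $n(R+3m\eps)+o(n)$ nats per round. The queries, fingerprints, and audit replies cost $o(n)$ per round. At most $t+1$ full indices are requested in the session. So the sum rate is always at most $R+3m\eps+O(1/N)+o(1)$, and the query rate tends to zero.

\subsection{Distortion}\label{subsec:distortion}

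Assume that $t=1$ or that the traitors are isolated. Fix a round. Let $\omega$ consist of all source and observation sequences, the traitors' shared randomness, and all that happened in earlier rounds. Put
\[p=1-\Pr(\Gcal\text{ holds and the round passes}\mid\omega).\]
The average of $\E p$ over the rounds is at most $t/N+o(1)$.

Fix $\omega$ with $p<1$. Until further notice, expectations are conditional on $\omega$, so $X$ and the $Y_j$ are fixed vectors. The block is typical, and we can choose a set $\Tcal$ of exactly $\tau$ active sensors that contains all active traitors. Let $\Hcal$ be the other active sensors.

We need to compare the traitors' decoded codewords with variables that are defined in every outcome and are independent. Independence is not immediate, because the decoding of one traitor's bin uses the codewords of the others.

\begin{lemma}\label{lem:independent}
There are independent random codewords $V_i$, $i\in\Tcal$, such that $V_i$ lies in the codebook assigned to sensor $i$, and
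\[\Pr(\text{the round passes and }V_i\ne\hat U_i)=o(1)\]
uniformly in $\omega$ and the strategy.
\end{lemma}
\begin{IEEEproof}
If $\tau\le1$, take $V_i=\hat U_i$ when the round passes, and the first codeword of the assigned codebook otherwise.

Now let the traitors be isolated. Given $\omega$, the fingerprint reported by $i\in\Tcal$ is a function of its own codebook and key. Fix the codebook. Let $\Acal_i$ be the set of its codewords whose fingerprint agrees with the report for at least a fraction $1/n$ of the keys. For large $n$ we have $|\Acal_i|<2n$. Otherwise there would be $2n$ events of probability at least $1/n$, with pairwise intersections $O(n^{-3})$, and their union would have probability at least $2-O(1/n)$.

Let $V_i$ be the first member of $\Acal_i$ that matches the report, or the first codeword if none does. It is a function of the codebook and key of sensor $i$ alone, so the $V_i$ are independent. Two members of $\Acal_i$ collide with probability $O(1/n)$. The list $\Lcal_i$ is independent of the key, so a member of $\Lcal_i\setminus\Acal_i$ matches the report with probability at most $L/n$. Outside these two events, a decoded $\hat U_i$ equals $V_i$.
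\end{IEEEproof}

Put $\bar V_i=\E V_i$. The codebook is assigned uniformly, so $\bar V_i$ is a convex combination of the averages in Lemma~\ref{lem:codebooks}(c). Thus
\begin{equation}
\|\bar V_i\|^2\le s+1+O(\eps).\label{eq:power}
\end{equation}
Let $P=1/(k-\tau+1/s)$ and $\mu=P\sum_{j\in\Hcal}Y_j$. Then $P(k-\tau)s=s-P$. By typicality, up to errors $O(\delta)$,
\[\|\mu\|^2=s-P,\quad\ip{X-\mu}{\mu}=0,\quad\|X-\mu\|^2=P.\]

When $\Gcal$ holds and the round passes, the $\hat U_i$ are pairwise compatible, and $|\ip{\hat U_i}{Y_j}-s|\le3\delta$ for $i\in\Tcal$ and $j\in\Hcal$. All the vectors involved have bounded norm. Write $\eta=\eps+p+o(1)$, which also dominates $\delta$. For distinct $i,j\in\Tcal$, Lemma~\ref{lem:independent} gives
\begin{align*}
\ip{\bar V_i}{\mu}&=s-P+O(\eta),\\
\ip{\bar V_i}{\bar V_j}&=\E\ip{V_i}{V_j}=s+O(\eta).
\end{align*}
Together with \eqref{eq:power}, these imply
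\begin{align*}
\|\bar V_i-\mu\|^2&\le1+P+O(\eta),\\
\ip{\bar V_i-\mu}{\bar V_j-\mu}&=P+O(\eta).
\end{align*}
Summing over $i$ and $j$,
\begin{equation}
\Big\|\sum_{i\in\Tcal}(\bar V_i-\mu)\Big\|^2\le\tau+\tau^2P+O(\eta).\label{eq:budget}
\end{equation}
Now write $X=\mu+(X-\mu)$ and apply the Cauchy--Schwarz inequality to the second part:
\[\sum_{i\in\Tcal}\ip{X}{\bar V_i}\ge\tau s-\tau P-\sqrt{\tau P(1+\tau P)}-O(\sqrt\eta).\]
With $z=\rho_k\sqrt{\tau/k}$ we have $\tau P=z^2/(1-z^2)$ and $ks=\rho_k^2/(1-\rho_k^2)$. Hence
\[\tau P+\sqrt{\tau P(1+\tau P)}=\frac z{1-z}=ks\,(1-c(k,\tau)).\]

When $\Gcal$ holds and the round passes, we also have $\ip{X}{\hat U_j}=s+O(\delta)$ for $j\in\Hcal$, and $\|\sum_i\hat U_i\|^2=k(1+ks+q)+O(\delta)$. Substituting in \eqref{eq:estimate},
\begin{align*}
\E\|X-\hat X\|^2&\le s-2\kappa ks\,c(k,\tau)\\
&\qquad+\kappa^2k(1+ks+q)+O(\sqrt\eta)\\
&=s-[c(k,\tau)]_+^2G_k(R)+O(\sqrt\eta)\\
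&\le D_t(R)+O(\sqrt\eta),
\end{align*}
where the last step is Lemma~\ref{lem:discard}.

The final bound also holds when $p=1$ and the block is typical, because the error is then bounded. Atypical blocks contribute $o(1)$ to the unconditional error, since $\hat X$ is bounded and $\|X\|^2$ has bounded second moment. Averaging over $\omega$ and the rounds, Jensen's inequality bounds the distortion by
\[D_t(R)+O\big(\sqrt{\eps+t/N}\big)+o(1).\]
Taking $\eps$ small and $N$ large proves part 2 and the equality in part 3.

\subsection{Several Unrestricted Traitors}

Isolation was used only to make the $V_i$ independent. Without it, define each $V_i$ as in the case $\tau\le1$. Jensen's inequality and $\|V_i\|^2=v$ replace \eqref{eq:budget} by
\begin{align*}
\Big\|\sum_{i\in\Tcal}(\bar V_i-\mu)\Big\|^2&\le\E\Big\|\sum_{i\in\Tcal}(V_i-\mu)\Big\|^2\\
&=\tau(1+q)+\tau^2P+O(\eta).
\end{align*}
Since $\tau P\le\tau/(k-\tau)\le1$, the extra term $\tau q$ increases the Cauchy--Schwarz bound by at most $q\sqrt{\tau P}/2\le q/2$. The argument therefore holds with $c'=c(k,\tau)-q/(2ks)$ in place of $c(k,\tau)$, both in the analysis and in \eqref{eq:estimate}. As $c(k,\tau)\le1$ and $G_k(R)\le s$, the distortion rises by at most $q_k/k$. By \eqref{eq:q}, $q_k\le q_m$, and \eqref{eq:gap} follows.

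\section{Fixed-Rate Coding}\label{sec:fixed}

We now allow any memoryless source on standard Borel alphabets. Let $\Hmsc$ be the collection of possible sets of honest sensors. Sensor $i$ sends one message $M_i$ at rate $R_i$ and may use private randomness. The traitors choose their messages jointly. As in \cite{KT08}, transmissions are simultaneous, so they do not see the honest messages. We consider two problems.
\begin{itemize}
\item In the \emph{CEO problem}, the $Y_i$ are independent given $X$, and the decoder estimates $X$ under a distortion measure $d$. The expected distortion must be at most $D_\Scal$ when the honest set is $\Scal\in\Hmsc$.
\item In the \emph{multiterminal problem}, the $Y_i$ have any joint law, and the decoder estimates each $Y_i$ under a measure $d_i$. When the honest set is $\Scal\in\Hmsc$, the expected distortion must be at most $D_{\Scal,i}$ for each $i\in\Scal$.
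\end{itemize}
Distortion measures are nonnegative and have finite mean for each fixed reproduction letter. They are averaged over time.

The \emph{Byzantine region} is the closure of the set of rates and distortions that some code meets against every attack. The \emph{crash region} is defined in the same way, except that the decoder is told $\Scal$ and receives only the messages from $\Scal$.

Say that a set of sensors $\Bcal$ \emph{identifies} $X$ if every bounded $\phi$ with $\E[\phi(X)|Y_\Bcal]=0$ has $\phi(X)=0$ almost surely. A single sensor with additive Gaussian noise identifies $X$, because the Gaussian characteristic function has no zeros. If $X$ takes $a$ values, any $a-1$ sensors identify it, provided each has a different observation law for each value. Indeed, fix a value $x$. For each other value, use one of the sensors to form a function whose conditional mean is 0 at that value and 1 at $x$. The product of these functions has conditional mean $\mathbf 1\{X=x\}$.

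\begin{theorem}\label{thm:fixed}
The Byzantine region equals the crash region in each of the following cases:
\begin{enumerate}
\item the CEO problem, when the traitors have source information and $\Scal\cap\Scal'$ identifies $X$ for all $\Scal,\Scal'\in\Hmsc$;
\item the multiterminal problem, for any $\Hmsc$, when the traitors have perfect information.
\end{enumerate}
\end{theorem}

The theorem does not require a formula for the crash region, which is unknown in general. For identical Gaussian sensors it gives a closed form.

\begin{corollary}
In the Gaussian model of Section~\ref{sec:model}, with $t<m/2$ traitors that have source information, the least worst-case distortion of fixed-rate codes at sum rate $R$ is \eqref{eq:mainfixed}.
\end{corollary}
\begin{IEEEproof}
Any two honest sets intersect, so we may pass to the crash problem. The $m-t$ sensors of lowest rate have sum rate at most $(m-t)R/m$, and Lemma~\ref{lem:ceo} gives the converse. For achievability, \cite{IPRP} shows that $m$ such sensors can each encode at rate $R_0$ so that any $k$ of their messages attain the distortion $s-G_k(kR_0)$ of $k$ reliable sensors. Take $k=m-t$ and $R_0=R/m$.
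\end{IEEEproof}

Part 1 of the theorem fails if the traitors have perfect information. In the example of Section~\ref{sec:example}, the error at unlimited rate would be $2/3$ instead of $1/3$.

\section{Proof of Theorem~\ref{thm:fixed}}\label{sec:prooffixed}

\subsection{Converse}

The traitors may send constant messages. Substituting these constants in the decoder turns a Byzantine code into a crash code with the same rates and distortion guarantees.

\subsection{Achievability for the CEO Problem}

Fix $\eps>0$ and a crash code of block length $\ell$, with decoders $g_\Scal$. In this section $X$, $Y_i$, and $M_i$ refer to one block of that code. We will apply it to $N$ blocks, and add enough information for the decoder to estimate the actual distortion of each $g_\Scal$.

\emph{1) Test Functions:} Let $\Bcal=\Scal\cap\Scal'$ with $\Scal,\Scal'\in\Hmsc$. Call $\psi(Y_\Bcal)$ \emph{simple} if it depends on each $Y_i$ only through a finite quantizer. The functions $\E[\psi(Y_\Bcal)|X]$ with $\psi$ simple are dense among the integrable functions of $X$. For $\ell=1$ this follows from the Hahn--Banach theorem: a bounded $\phi$ orthogonal to all of them has $\E[\phi(X)|Y_\Bcal]=0$, and so vanishes. For general $\ell$, take linear combinations of products over the $\ell$ letters.

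For each value $w$ of the messages from $\Scal\setminus\Bcal$, put
\[\phi_{\Scal,\Bcal}(X,w)=\E\big[d(X,g_\Scal(w,M_\Bcal))\,\big|\,X\big].\]
There are finitely many $w$, so we can choose simple functions $\psi_{\Scal,\Bcal}(\cdot,w)$ with
\begin{equation}
\sum_w\E\big|\phi_{\Scal,\Bcal}(X,w)-\E[\psi_{\Scal,\Bcal}(Y_\Bcal,w)|X]\big|\le\eps.\label{eq:dense}
\end{equation}
Let $\pi_i$ be a finite quantizer of $Y_i$ that is fine enough for all these functions.

\emph{2) Encoding and Decoding Rules:} Sensor $i$ sends $M_i(b)$ for $b=1,\ldots,N$. It also privately marks each block with probability $\lambda$, independently, and sends the marked positions together with $\pi_i(Y_i(b))$ at those positions. If it marks more than $2\lambda N$ blocks, it sends no marks. For small $\lambda$ the extra rate is less than $\eps$.

For each pair $(\Scal,\Bcal)$ as above, the decoder computes the score
\[\sigma_{\Scal,\Bcal}=\frac1{N\lambda^{|\Bcal|}}\sum_b\psi_{\Scal,\Bcal}\big(Y_\Bcal(b),M_{\Scal\setminus\Bcal}(b)\big)\]
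from the reported data. The sum is over the blocks marked by every sensor in $\Bcal$. It chooses the set $\hat\Scal\in\Hmsc$ that minimizes $\max_{\Scal'\in\Hmsc}\sigma_{\Scal,\Scal\cap\Scal'}$, and applies $g_{\hat\Scal}$ to all blocks.

\emph{3) Distortion:} Let $\Hcal$ be the honest set. Let $\Delta_\Scal$ be the actual distortion of $g_\Scal$ on the received messages, averaged over the $N$ blocks. We claim that whenever $\Bcal\subset\Hcal$,
\begin{equation}
\E|\sigma_{\Scal,\Bcal}-\Delta_\Scal|\le\eps+o(1)\label{eq:score}
\end{equation}
as $N\to\infty$, uniformly over attacks.

The scores are bounded, and an honest sensor marks too many blocks with probability $o(1)$, so we may ignore that event. Condition on the whole source sequence and on all messages from outside $\Bcal$. These messages are functions of the source, the observations outside $\Bcal$, and independent randomness. So the observations, messages, and marks of $\Bcal$ remain independent across blocks, with their original law given $X(b)$.

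Both $\sigma_{\Scal,\Bcal}$ and $\Delta_\Scal$ are then averages of independent terms. The terms of the first are bounded. The $b$th term of the second is at most the largest distortion between $X(b)$ and one of the finitely many outputs of $g_\Scal$. This bound is integrable and does not depend on the attack. Truncation and Chebyshev's inequality show that each average differs from its conditional mean by $o(1)$ in $L^1$. By \eqref{eq:dense}, the two conditional means differ by at most $\eps$ in $L^1$. This proves \eqref{eq:score}.

Let $\xi$ be the sum of $|\sigma_{\Scal,\Bcal}-\Delta_\Scal|$ over the pairs with $\Bcal\subset\Hcal$. By the choice of $\hat\Scal$,
\[\Delta_{\hat\Scal}\le\sigma_{\hat\Scal,\hat\Scal\cap\Hcal}+\xi\le\max_{\Scal'}\sigma_{\Hcal,\Hcal\cap\Scal'}+\xi\le\Delta_\Hcal+2\xi.\]
The expected distortion is thus at most $D_\Hcal+2|\Hmsc|^2\eps+o(1)$. Letting $\eps\to0$ proves part 1.

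\subsection{Achievability for the Multiterminal Problem}

Use the same blocks and marks. The crash code has finitely many possible reproductions $\hat y$ of $Y_i$. Choose $\pi_i$ so that it determines functions $\psi_i(Y_i,\hat y)$ with
\[\sum_{\hat y}\E|\psi_i(Y_i,\hat y)-d_i(Y_i,\hat y)|\le\eps.\]
For each $\Scal\in\Hmsc$ containing $i$, let $\sigma_{\Scal,i}$ be $1/(N\lambda)$ times the sum of $\psi_i$ over the blocks marked by $i$, evaluated at the reproductions that $g_\Scal$ gives. For each $i$, the decoder outputs the candidate with the least score.

If $i$ is honest, its marks are independent of all observations and all candidates, even when the traitors have perfect information. By Chebyshev's inequality, each $\sigma_{\Scal,i}$ is within $\eps+o(1)$ in $L^1$ of the actual distortion of its candidate. The candidate from $g_\Hcal$ is among those compared. So the expected distortion is at most $D_{\Hcal,i}+2|\Hmsc|\eps+o(1)$, which proves part 2.

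\section{Conclusion}\label{sec:conclusion}

The cost of a traitor in the CEO problem depends on whether it knows the noise at the honest sensors. If it does not, then under an identifiability condition it costs no more than a crash. If it does, it can bias the estimate without changing the law of anything the decoder sees. For identical Gaussian sensors, \eqref{eq:main} gives the resulting loss exactly, for one traitor and for up to $m/7$ isolated traitors.

Three cases with perfect information remain open. For several unrestricted traitors, we have determined the distortion at finite rates only up to the gap in \eqref{eq:gap}; the difficulty is that they can coordinate their quantization noise. For larger fractions of traitors, Lemma~\ref{lem:discard} can fail, and the best attack may be one that the decoder can detect. Finally, part 1 of Theorem~\ref{thm:var} applies to the fixed-rate model of \cite{KT09}, but our matching scheme needs polling.

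\end{document}
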